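\documentclass[11pt]{amsart}
\usepackage[letterpaper,tmargin=3cm,bmargin=3cm,lmargin=2.5cm,rmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QC}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
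\DeclareMathOperator{\colim}{colim}
\newcommand{\iHom}{\mathscr{H}\!om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lc}{\underline{\Gamma}}

\title{Perfectness of Geometric Stacks with Noetherian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In \cite{jiang}, Jiang showed that a stack of finite cohomological dimension is perfect if it has a faithfully flat cover
  by a regular Noetherian ring $R$ of finite Krull dimension. For stacks with affine diagonal, we prove that only
  $R \otimes \QQ$ needs to be regular. Thus in positive characteristic perfectness is equivalent to finite cohomological
  dimension, with no condition on the singularities or the stabilizers, and without assuming that the stack is algebraic.
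  Descendability of faithfully flat covers and a classification of thick tensor ideals follow.
  The hypothesis in characteristic zero cannot be dropped: we construct a flat affine group scheme over $\QQ[\epsilon]/\epsilon^2$
  whose classifying stack has finite cohomological dimension and is not perfect.
\end{abstract}

\maketitle

\section{Introduction}
Ben-Zvi, Francis and Nadler \cite{bzfn} call a stack with affine diagonal perfect if its category of quasicoherent sheaves is the
ind-completion of its category of perfect complexes. This is the hypothesis under which Jiang \cite{jiang}, following
Gruson and Jensen, proves that Noetherian flat covers are descendable in the sense of Mathew \cite{descendable}.
A perfect stack has finite cohomological dimension, and one would like to know when the converse holds.

For algebraic stacks this question goes back to \cite{dg} and \cite{hallrydh}. The converse is known when the diagonal is
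quasi-finite and separated \cite{hallrydh}, when the diagonal is affine and the stabilizers are linearly reductive \cite{ahr}, and when the stack is regular \cite{hall}.
The second result settles the case of positive characteristic, where finite cohomological dimension forces the stabilizers to be linearly reductive.
The first two results use local structure theorems which are not available for a flat cover that is not of finite presentation. Moreover, once the stabilizers
are allowed to be of infinite type, they need not be linearly reductive. For example, torsion-free compact $p$-adic Lie groups, the divided power
additive group and free pro-unipotent groups all have finite cohomological dimension in characteristic $p$.
Without assuming enough vector bundles, the only general result we know for such stacks is \cite{jiang} Corollary 3.12, which requires a regular cover.
We prove the following.

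\begin{theorem} \label{introthm}
  Let $\X$ be a geometric stack of finite cohomological dimension with a faithfully flat map
  \[u : \Spec R \to \X\]
  where $R$ is a Noetherian ring of finite Krull dimension. Then $\X$ is perfect, and every faithfully flat algebra in $\QC(\X)$ is descendable,
  under any one of the following increasingly general conditions.
  \begin{enumerate}
  \item Some nonzero integer vanishes in $R$.
  \item $R \otimes \QQ$ is regular.
  \item The stabilizer of $\X$ is pro-reductive at each singular point of $\Spec(R \otimes \QQ)$. \label{condition}
  \end{enumerate}
  On the other hand, there is such a stack with $R = \QQ[\epsilon]/\epsilon^2$ which is not perfect.
\end{theorem}
This combines Theorem \ref{mainthm}, Corollary \ref{desc} and Theorem \ref{counter}. We also obtain generation with supports,
and hence Thomason's classification of thick tensor ideals (Corollary \ref{thomason}).
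\vspace{1em}

The proof of perfectness has three steps. Section \ref{sec:loc} reduces to the case where $R$ is local and $\X$ has a smallest nonempty closed substack
$\Z$, cut out by an ideal $I$ with $R/I$ Artinian. We must then find perfect complexes on $\X$ supported on $\Z$.
If $R$ is regular, the vector bundles on $\Z$ will do. If $R$ is singular they need not be perfect on $\X$, and
there is no evident descent datum on the Koszul complex of $I$.

Section \ref{sec:rem} provides a way to remove obstructions to descent. In characteristic $p$, every class in $H^i(\Z,W)$
with $i \ge 2$ vanishes in $H^i(\Z,\End(Q) \otimes W)$ for some nonzero vector bundle $Q$ on $\Z$.
To use this, we need to tensor a perfect $R$-module with $Q$ over $R/I$, and a perfect $R$-module is rarely an $R/I$-module.
In Section \ref{sec:perf} we use a finite version of Tate's resolution to produce a perfect $R$-module which is an $R/I$-module up to any
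prescribed level of homotopy coherence. This is enough to run the obstruction theory, and finite cohomological dimension supplies the remaining coherences.

Both constructions use the fact that the relation $y^p=0$ is preserved by derivations. Section \ref{sec:counter} shows that they have no
substitute in characteristic zero, ultimately because the identity matrix is not a commutator there.

\textbf{Conventions}:
Categories are $\infty$-categories as in \cite{HTT} and \cite{SAG}, and gradings are homological. Rings are commutative and discrete unless we say otherwise.
Functors are derived, except in Section \ref{sec:rem}, where tensor products of modules are underived.
A \emph{geometric stack with cover $R$} is an fpqc stack $\X$ with affine diagonal and a faithfully flat map $u:\Spec R \to \X$.
Equivalently, it is the stack of a flat Hopf algebroid over $R$.
We write $\Spec R^{\bullet}$ for the \v{C}ech nerve of $u$, so that $\QC(\X) \cong \lim \Mod_{R^\bullet}$.
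A \emph{sheaf} is an object $F$ of $\QC(\X)^{\heartsuit}$. Its cohomology is that of the cochain complex $F(R^\bullet)$, and $cd(\X)$ is the supremum of the
degrees in which some sheaf has nonzero cohomology.
If $R$ is Noetherian, every sheaf is the union of its coherent subsheaves (\cite{SAG} Proposition 9.5.2.3).
If $cd(\X)$ is finite, then $\Gamma(\X,\_)$ preserves colimits and the compact objects are the perfect complexes (\cite{SAG} Proposition 9.1.5.3).

\section{Localization at a Point} \label{sec:loc}
In this section $\X$ is a geometric stack of finite cohomological dimension whose cover $R$ is Noetherian of finite Krull dimension $d$.

An ideal of $R$ is \emph{invariant} if it comes from a subsheaf of $\OO_\X$. For example, the Fitting ideals of a coherent sheaf are invariant.
For an invariant ideal $J$, let $\QC_J(\X)$ be the subcategory of objects whose homotopy sheaves are $J$-power torsion.
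Local cohomology along $J$ commutes with base change. It therefore descends to a functor $\lc_J \cong \lc_J\OO \otimes \_$, which is right adjoint to the inclusion of $\QC_J(\X)$.
We say that $\QC_J(\X)$ is \emph{perfectly generated} if it is generated under colimits by the perfect complexes it contains. These are compact and closed under duals,
so an equivalent condition is that for each nonzero $M \in \QC_J(\X)$ there is a perfect $P \in \QC_J(\X)$ with $\Gamma(\X,P \otimes M) \ne 0$.

Fix a prime $\p \subset R$. Let $\p^*$ be the largest invariant ideal contained in $\p$, and let $\mathscr{J}$ be the set of invariant ideals not contained in $\p$.
This set is closed under products, so we can form the filtered colimit
\[\lc := \colim_{J \in \mathscr{J}} \lc_J \qquad \text{and set} \qquad L := \cofib(\lc \to \id)\]
Let $\X_\p$ be the geometric stack with cover $R_\p$ presented by the \v{C}ech nerve of $\Spec R_\p \to \X$, and let $j : \X_\p \to \X$ be the natural map.
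On the covers, $j^*$ is localization at $\p$.

\begin{lemma} \label{localization}
  The following hold.
  \begin{enumerate}
  \item Every sheaf, coherent sheaf or ideal sheaf on $\X_\p$ is the pullback of one on $\X$.
  \item For $M \in \QC(\X)$, we have $j^*M \cong 0$ if and only if $LM \cong 0$.
  \item $cd(\X_\p) \le cd(\X)+d$, and $\Gamma(\X,LM) \cong \Gamma(\X_\p,j^*M)$ for all $M \in \QC(\X)$.
  \item If $F$ is almost perfect and $G$ is bounded, every map $j^*F \to j^*G$ is the pullback of a map $J \otimes F \to G$ for some $J \in \mathscr{J}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $u_n : U_n \to \X$ be the \v{C}ech nerve of $\Spec R_\p \to \X$. For a sheaf $F$ on $\X_\p$, the object $j_*F$ is the totalization of the cosimplicial sheaf
  $u_{\bullet *}(F|_{U_\bullet})$. Totalizations of cosimplicial sheaves commute with flat pullback, and this one splits over $U_0$. Hence $j^*j_*F \cong F$,
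  and $F$ is the pullback of $\pi_0j_*F$. If $F$ is coherent, it is the pullback of a coherent subsheaf of $\pi_0 j_*F$. An ideal sheaf $K$ is the pullback of
  the kernel of $\OO \to \pi_0j_*(\OO/K)$. This proves (1).

  Clearly $j^*\lc \cong 0$. Conversely, a coherent sheaf killed by $j^*$ is annihilated by its zeroth Fitting ideal, which lies in $\mathscr{J}$.
  So if $j^*M \cong 0$, the homotopy sheaves of $M$ are supported on $\bigcup_{J \in \mathscr{J}} V(J)$, and $LM \cong 0$. This proves (2).

  Let $M$ be bounded. The map $M \to j_*j^*M$ is inverted by $j^*$, hence by $L$. Also $\lc j_* \cong 0$ by adjunction. Therefore $LM \cong j_*j^*M$.
  The functor $L$ preserves coconnective objects, and lowers connectivity by at most $d$ by Grothendieck's vanishing theorem. Together with (1), this bounds $cd(\X_\p)$.
  The natural map $\Gamma(\X,LM) \to \Gamma(\X_\p,j^*M)$ is an isomorphism for bounded $M$, and both functors have finite amplitude, so (3) follows.

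  For (4), the complexes $\Hom_{R^n}(JR^n,G(R^n))$ are compatible with flat base change, so they define an object $\iHom(J,G)$ of $\QC(\X)$.
  The usual formula for local cohomology gives $LG \cong \colim_{J \in \mathscr{J}}\iHom(J,G)$. This is a filtered colimit of uniformly truncated objects
  and $F$ is almost perfect. So the map $F \to j_*j^*G \cong LG$ factors through some $\iHom(J,G)$.
\end{proof}

The next proposition is a form of Thomason's extension theorem \cite{tt} in which the ambient category is not yet known to be compactly generated.
The proof perturbs a map with perfect cofibre by a trace class map. Compare the treatment of extensions of dualizable categories in \cite{efimov}.

\begin{proposition} \label{extension}
  Let $I = \p^*$, and suppose $\QC_J(\X)$ is perfectly generated for all invariant ideals $J \supsetneq I$.
  Then for every perfect $P \in \QC_I(\X_\p)$ there is a perfect $\widetilde{P} \in \QC_I(\X)$ with $j^*\widetilde{P} \cong P \oplus P[1]$.
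\end{proposition}
\begin{proof}
  First we extend $P$ to an almost perfect object $F \in \QC_I(\X)$, by induction on its finite Postnikov tower. Suppose $F_1$ extends $\tau_{<n}P$.
  By Lemma \ref{localization}, $\pi_nP$ extends to a coherent sheaf $F_2$, which we may take to be killed by a power of $I$, and the $k$-invariant extends to a map
  $J \otimes F_1 \to F_2[n+1]$. The fibre of this map extends $\tau_{\le n}P$.

  Extend $P^\vee$ to $F'$ in the same way. After replacing $F'$ by some $J \otimes F'$, the evaluation map of $P$ extends to a map $F' \otimes F \to \OO$.

  For $J \in \mathscr{J}$, the object $\lc_JF$ lies in $\QC_{I+J}(\X)$, which is perfectly generated. So $\lc F$ is a filtered colimit of perfect complexes
  $E_a \in \QC_I(\X)$ with $j^*E_a \cong 0$. Let $\iota : F \to F_a$ be the cofibre of $E_a \to F$. Then $j^*\iota$ is an isomorphism and $\colim_a F_a \cong LF$, so
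  \[\Gamma(\X_\p,P \otimes P^\vee) \cong \Gamma(\X,LF \otimes F') \cong \colim_a \Gamma(\X,F_a \otimes F')\]
  Thus the coevaluation of $P$ extends to a map $\OO \to F_a \otimes F'$ for some $a$. The composition
  \[f : F \to F_a \otimes F' \otimes F \to F_a\]
  satisfies $j^*f \simeq j^*\iota$. Hence $\widetilde{P} := \cofib(\iota-f)$ pulls back to $P \oplus P[1]$.

  It remains to check that $\widetilde{P}$ is perfect, which we can do over $R$. Since $u^*F_a$ is a filtered colimit of perfect modules, the map $R \to u^*F_a \otimes u^*F'$ factors through
  $E \otimes u^*F'$ for some perfect module $E \to u^*F_a$. So $u^*f$ factors through $E$. In the Verdier quotient $\Mod_R/\Perf(R)$, the map $u^*(\iota - f)$
  therefore equals $u^*\iota$, which is invertible there. Hence its cofibre is perfect.
\end{proof}

\begin{proposition} \label{devissage}
  Suppose $\QC_{\p^*}(\X_\p)$ is perfectly generated for every prime $\p$ which is minimal over $\p^*$. Then $\QC_I(\X)$ is perfectly generated for every invariant ideal $I$.
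\end{proposition}
\begin{proof}
  By Noetherian induction we may assume the result for invariant ideals $J \supsetneq I$. Let $M \in \QC_I(\X)$ satisfy $\Gamma(\X,P \otimes M) \cong 0$ for all
  perfect $P \in \QC_I(\X)$. Then $\lc_JM \cong 0$ for all $J \supsetneq I$.

  The set $V(I)$ is the union of the sets $V(\p^*)$ as $\p$ runs over the minimal primes of $I$. If each of these $\p^*$ strictly contains $I$, then $M \cong \lc_IM$ vanishes by Mayer--Vietoris.
  Otherwise $I = \p^*$ for some minimal prime $\p$ of $I$. For $J \in \mathscr{J}$ we have $\lc_JM \cong \lc_{I+J}M \cong 0$, so $M \cong LM$.
  For a perfect $P \in \QC_I(\X_\p)$, Proposition \ref{extension} and Lemma \ref{localization} give
  \[\Gamma(\X_\p,(P \oplus P[1]) \otimes j^*M) \cong \Gamma(\X,\widetilde{P} \otimes M) \cong 0\]
  Hence $j^*M \cong 0$, and so $M \cong LM \cong 0$.
\end{proof}

\begin{definition} \label{localpair}
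  A \emph{local pair} $(\X,\Z)$ consists of a geometric stack $\X$ of finite cohomological dimension with a Noetherian local cover $R$, and a nonempty closed substack $\Z = V(I)$,
  such that $\overline{R} := R/I$ is Artinian and the only ideal sheaves on $\Z$ are $0$ and $\OO_\Z$. Its \emph{characteristic} is that of the residue field $\kappa$ of $R$.
\end{definition}

If $\p$ is minimal over $\p^*$, then $(\X_\p,V(\p^*))$ is a local pair by Lemma \ref{localization} (1). In a local pair of characteristic $p>0$, we have $p \in I$, because $p\OO_\Z$ is a proper ideal sheaf.

\section{Removable Cohomology Classes} \label{sec:rem}
In this section we fix a local pair $(\X,\Z)$ and work on $\Z$. We write $\OO$ for $\OO_\Z$, $H^i(W)$ for $H^i(\Z,W)$, and $\End(Q)$ for $Q^\vee \otimes Q$.

\begin{lemma} \label{efface}
  Every coherent sheaf on $\Z$ is a vector bundle, and every sheaf is flat. Moreover, let $i \ge 1$.
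  \begin{enumerate}
  \item For any sheaf $W$ and class $\theta \in H^i(W)$, there is an inclusion of vector bundles $\OO \subseteq V$ such that $\theta$ vanishes in $H^i(V \otimes W)$.
  \item For vector bundles $K$ and $W$, every map $K \to W[i]$ factors as $K \to K'[1] \to W[i]$ with $K'$ a vector bundle.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each Fitting ideal of a coherent sheaf is $0$ or $\OO$, so the sheaf is locally free. Every sheaf is a filtered union of these, hence flat.
  The sheaf $u_*\overline{R} \otimes W \cong u_*u^*W$ has no higher cohomology, and $u_*\overline{R}$ is a filtered union of vector bundles containing $\OO$. This proves (1).
  For (2), apply (1) to the sheaf $K^\vee \otimes W$. The given map then vanishes on $V^\vee \otimes K$, and we take $K'$ to be the kernel of the surjection $V^\vee \otimes K \to K$.
\end{proof}

\begin{lemma} \label{reductive}
  If the local pair has characteristic zero and the stabilizer $G$ of $\Spec \kappa \to \X$ is pro-reductive, then $cd(\Z)=0$.
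\end{lemma}
\begin{proof}
  The vector bundles on $\Z$ form a Tannakian category over the field $k = H^0(\OO)$, with a fibre functor over $\overline{R}$. By \cite{deligne} Th\'eor\`eme 1.12, they are the representations of an
  affine $k$-groupoid acting transitively on $\Spec \overline{R}$. This is the groupoid presenting $\Z$, since both are recovered from the comonad of the forgetful functor on ind-objects.
  So $\Z$ is a gerbe over $k$, and $H^i(W) \otimes_k \kappa \cong H^i(G,W(\kappa))$. This vanishes for $i>0$.
\end{proof}

\begin{definition}
  Let $W$ be a vector bundle. A class in $H^i(W)$ is \emph{removable} if its image in $H^i(\End(Q) \otimes W)$ under $w \mapsto \id_Q \otimes w$ vanishes for some nonzero vector bundle $Q$.
\end{definition}

For the rest of the section the characteristic is $p>0$. For a vector bundle $K$, let $T(K)$ be the quotient of $\Sym(K)$ by the ideal generated by $p$-th powers of local sections of $K$.
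Locally it is $\OO[y_1,\ldots,y_r]/(y_1^p,\ldots,y_r^p)$. An inclusion $K \subseteq K'$ is locally split, so it makes $T(K')$ a locally free $T(K)$-module of finite positive rank.

\begin{lemma} \label{cover}
  Let $S$ be a coherent sheaf of commutative algebras, and $\n \subseteq S$ an ideal whose local sections have vanishing $p$-th powers. Let $F$ be an $S$-module and $e \in H^i(\n \otimes_\OO F)$ with $i \ge 1$.
  Then there is a commutative $S$-algebra $S'$, locally free of finite positive rank, such that the image of $e$ under $\n \otimes_\OO F \to F \to S' \otimes_S F$ vanishes.
\end{lemma}
\begin{proof}
  Choose $\OO \subseteq V$ killing $e$, as in Lemma \ref{efface}, and set $S' := T(V \otimes \n) \otimes_{T(\n)} S$.
  The map $\n \otimes_\OO F \to S' \otimes_S F$ factors through $V \otimes \n \otimes_\OO F$.
\end{proof}

The following lemma uses the Steinberg module, whose role in making cohomology classes vanish goes back to Haboush \cite{haboush}.

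\begin{lemma} \label{steinberg}
  Let $K$ be a vector bundle, $\eta \in H^1(K)$, and $\mathfrak{a}$ the augmentation ideal of $T(K)$. There is a locally free $T(K)$-module $E$ of finite positive rank such that, with $E_0 := E/\mathfrak{a}E$, the extension
  \[0 \to K \otimes E_0 \to E/\mathfrak{a}^2E \to E_0 \to 0\]
  has class $\eta \otimes \id_{E_0}$.
\end{lemma}
\begin{proof}
  Let $r$ be the rank of $K$. An extension of $\OO$ by a bundle of rank $r$ is a torsor under $\mathbb{G}_a^r \rtimes GL_r \subset GL_{r+1}$. So it suffices to treat the universal extension, in
  representations of this group over $\mathbb{F}_p$. There $K = \Lie \mathbb{G}_a^r$, and $T(K)$ is its restricted enveloping algebra.

  Let $E$ be the first Steinberg module of $GL_{r+1}$. It is free of rank one over the restricted enveloping algebra of the strictly upper triangular matrices (\cite{jantzen} II.3.18).
  Hence it is free over $T(K)$. Grade $E$ by the centre of $GL_r$, so that $K$ has degree one. The remaining positive roots have degree zero, so $E_0$ lies in a single degree,
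  and $E/\mathfrak{a}^2E \cong E_0 \oplus (K \otimes E_0)$ as a representation of $GL_r$. A point $x$ of $\mathbb{G}_a^r$ acts on this sum by the identity plus a map $E_0 \to K \otimes E_0$.
  For degree reasons this map is linear in $x$, so it agrees with the Lie algebra action $v \mapsto x \otimes v$. Thus $E/\mathfrak{a}^2E$ is the tensor product of the universal extension with $E_0$.
\end{proof}

\begin{proposition} \label{removable}
  In characteristic $p>0$, every class of degree $i \ge 2$ is removable.
\end{proposition}
\begin{proof}
  We use descending induction on $i$, starting above $cd(\Z)$. By Lemma \ref{efface}, a class $\theta \in H^i(W')$ factors as
  \[\OO \xrightarrow{\eta} K[1] \xrightarrow{\eta'} W[2] \xrightarrow{\theta'} W'[i]\]
  with $K$ and $W$ vector bundles. Let $0 \to W \to K_1 \to K \to 0$ be the extension classified by $\eta'$, and put
  \[S := T(K_1)/(W^2) \qquad \text{and} \qquad \overline{S} := S/WS \cong T(K)\]
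  Then $S$ is locally free over the split square-zero extension $\OO \oplus W$. Let $\n$ be the augmentation ideal of $S$, and let $E$ be the $\overline{S}$-module which Lemma \ref{steinberg} associates to $\eta$.
  The gerbe of locally free lifts of $E$ to $S$ has a class
  \[o(E) \in H^2(\End_{\overline{S}}(E) \otimes W)\]
  We need two properties of this class.

  First, its image in $H^2(\End(E_0) \otimes W)$ is $\pm\, \id \otimes \eta'\eta$. Indeed, by naturality along $S \to S/\n^2$, this image is the obstruction to lifting $E/\n^2E$ from $\OO \oplus K$ to $\OO \oplus K_1$.
  Lifts of $E_0$ to these two algebras are classified by $H^1(\End(E_0) \otimes K)$ and $H^1(\End(E_0) \otimes K_1)$, and the obstruction is given by the boundary map.
  We normalize $o(E)$ so that the sign is positive.

  Second, let $S'$ be a finite locally free $S$-algebra, $\overline{S}' := S'/WS'$ and $E' := S' \otimes_S E$. Then $o(E)$ vanishes in $H^2(\End_\OO(E') \otimes W)$. Indeed, a lift of $E$ to $S$ gives a lift of $E'$ to $S'$,
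  and hence a lift of the vector bundle $E'$ to $\OO \oplus W$. So the image of $o(E)$ is the class of the gerbe of such lifts, and this gerbe has the global object $E' \otimes (\OO \oplus W)$.

  Now let $F := \End_{\overline{S}}(E) \otimes W'$ and consider
  \[e := \id_E \otimes \theta - \theta' \circ o(E) \in H^i(F)\]
  By the first property $e$ vanishes in $H^i(F/\n F)$, so it lifts to $H^i(\n F)$. The obstruction to lifting further along the surjection $\n \otimes_\OO F \to \n F$ is a class of degree $i+1$, which is removable by induction.
  So for some nonzero vector bundle $Q$, the class $\id_Q \otimes e$ comes from $H^i(\n \otimes_\OO \End(Q) \otimes F)$. By Lemma \ref{cover}, there is an $S'$ for which it vanishes in the cohomology of
  \[\End(Q) \otimes (S' \otimes_S F) \cong \End(Q) \otimes \End_{\overline{S}'}(E') \otimes W'\]
  Map this sheaf to $\End_\OO(Q \otimes E') \otimes W'$. By the second property, the image of $\id_Q \otimes e$ is $\id_{Q \otimes E'} \otimes \theta$. Hence $\theta$ is removable.
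\end{proof}

\section{Perfectness of Stacks with Noetherian Covers} \label{sec:perf}
Until Theorem \ref{mainthm}, we fix a local pair $(\X,\Z)$ and set $N := cd(\Z)$. We regard $R^\bullet$ as a diagram indexed by the category $\Delta_{\mathrm{inj}}$ of injective maps in $\Delta$.
This does not change limits (\cite{HTT} Lemma 6.5.3.7), and makes all the transition maps flat. Let $s,t : R \to R^1$ be the two cofaces. The letter $S$ will denote one of the rings $R^n$, and $\overline{S} := S/IS$.

We begin with a finite variant of Tate's process of killing cycles \cite{tate}.

\begin{lemma} \label{tatelemma}
  Suppose that the characteristic is positive or that $N=0$. There is a connective $\mathbb{E}_1$-algebra $A$ over $R$, perfect as an $R$-module, such that $\tau_{\le N}A \cong \overline{R}$
  and such that there are maps of $R^1$-algebras $s^*A \to t^*A$ and $t^*A \to s^*A$.
\end{lemma}
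\begin{proof}
  Let $\mathbb{Z}[S]$ be the polynomial ring on the set $S$. Let $C(S)$ be the commutative dg algebra with $\mathbb{Z}[S]$ in degree zero and the kernel of $\mathbb{Z}[S] \to S$ in degree one.
  It is flat over $\mathbb{Z}$, functorial in $S$, and maps quasi-isomorphically to $S$. So dg algebras over $C(S)$ define $\mathbb{E}_1$-algebras over $S$, compatibly with base change.

  Suppose the characteristic is $p>0$, and let $D(S) := C(S)/p$. This represents $S \otimes_{\mathbb{Z}} \mathbb{F}_p$, which is a perfect $S$-module. We adjoin graded commutative variables $y$ to $D(R)$, with the relation
  $y^2=0$ in odd degrees and $y^p=0$ in even degrees. These relations allow $dy$ to be any cycle of the right degree, and adjoining finitely many variables preserves perfectness over $R$. In particular the homology remains finitely generated.
  Adjoin finitely many variables of degree one to kill $I/pR \subseteq H_0$. Then, for $i=1,\ldots,N$ in turn, adjoin finitely many variables of degree $i+1$ to kill $H_i$. Call the result $A$.

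  The algebras $s^*A$ and $t^*A$ are obtained by adjoining the same variables to $D(R^1)$, with two different differentials. In both algebras, every element of odd degree has square zero, and every element of positive even degree has
  $p$-th power zero. Indeed this holds for monomials, and the two power maps are additive. So to define a map $s^*A \to t^*A$, we only need to choose the image of each variable $y$ in turn, so that it bounds the image of $dy$.
  If $y$ has degree one, this is possible because the class of $dy$ lies in $IR^1$. Otherwise it is possible because $H_i(t^*A)=0$ for $1 \le i \le N$, by flatness. The other map is constructed symmetrically.

  If $N=0$, we only need variables of degree one, and the same argument works over $C(R)$ in any characteristic.
\end{proof}

The algebra $A$ is an $\overline{R}$-module through degree $N$. To make this precise we use product-preserving presheaves, as in the theory of synthetic spectra \cite{pstragowski}.
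Let $\mathscr{P}(S)$ be the category of presheaves of $N$-truncated spaces on $\Perf(S)$ which take finite sums to products. Day convolution makes it a presentably symmetric monoidal additive category, and
\[P \mapsto [P] := \tau_{\le N}\Map(\_,P)\]
is a symmetric monoidal functor $\Perf(S) \to \mathscr{P}(S)$. Its restriction to finite projective modules extends to a colimit-preserving symmetric monoidal functor $(\Mod_S)_{\ge 0} \to \mathscr{P}(S)$.
Thus $\mathscr{P}(S)$ is tensored and enriched over connective $S$-modules, with
\[\Hom([P],[P']) \cong \tau_{[0,N]}\Hom_S(P,P')\]
All of this is functorial in $S$.

\begin{definition}
  Let $\mathscr{M}(S)$ be the category of $\overline{S}$-modules in $\mathscr{P}(S)$ whose underlying object has the form $[P]$. We call its objects \emph{approximate modules}.
  If $\Phi$ has underlying object $[P]$, we write $\pi_0\Phi$ for the $\overline{S}$-module $\pi_0P$.
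\end{definition}

For a transition map $S \to S'$ we have $\overline{S} \otimes_S S' \cong \overline{S}'$ by flatness. So we obtain a diagram $\mathscr{M}(R^\bullet)$, whose transition functors are given by base change on underlying objects.
An approximate module can be tensored over $\overline{S}$ with a finite free $\overline{S}$-module. Since $\overline{R}$ is local, it follows that vector bundles on $\Z$ act on the diagram $\mathscr{M}(R^\bullet)$.

\begin{lemma} \label{basechange}
  For $\Phi,\Phi' \in \mathscr{M}(S)$, the $\overline{S}$-modules $\pi_i\Hom(\Phi,\Phi')$ vanish for $i>N$, commute with base change along the transition maps, and are finitely generated if $S=R$.
\end{lemma}
\begin{proof}
  Let $[P]$ and $[P']$ be the underlying objects. By the bar resolution, $\Hom(\Phi,\Phi')$ is the totalization, in connective $S$-modules, of a cosimplicial object with terms
  \[\tau_{\ge 0}\Hom_S\big(\overline{S}^{\otimes_S m},\tau_{[0,N]}\Hom_S(P,P')\big)\]
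  As $\overline{S}^{\otimes_S m}$ is connective and almost perfect, each term has the three stated properties. As the terms are $N$-truncated, the totalization is computed by a finite partial totalization.
\end{proof}

\begin{lemma} \label{localmodel}
  Under the hypothesis of Lemma \ref{tatelemma}, there is a $\Phi \in \mathscr{M}(R)$ with $\pi_0\Phi = \overline{R}$ such that
  \begin{enumerate}
  \item the kernel $\n$ of $\pi_0\End(\Phi) \to \End(\pi_0\Phi) = \overline{R}$ is nilpotent, and
  \item there is an isomorphism $s^*\Phi \cong t^*\Phi$ inducing the identity on $\pi_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $A'$ be a connective perfect $S$-algebra with $\tau_{\le N}A' \cong \overline{S}$. By adjunction, algebra maps $\overline{S} \to [A']$ in $\mathscr{P}(S)$ are $S$-algebra maps $\overline{S} \to \tau_{\le N}A'$,
  and these form a contractible space. So $[A']$ is an approximate module, functorially in $A'$ and compatibly with base change.
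  Lemma \ref{tatelemma} therefore gives $\Phi_0 := [A] \in \mathscr{M}(R)$, with maps in both directions between $s^*\Phi_0$ and $t^*\Phi_0$ which induce the identity on $\pi_0$.

  The ring $\pi_0\End(\Phi_0)$ is Artinian by Lemma \ref{basechange}, so it has a primitive idempotent $e$ which maps to $1$ in the local ring $\overline{R}$.
  Let $\Phi$ be the colimit of $\Phi_0$ along $e$. Filtered colimits in $\mathscr{P}(R)$ are computed pointwise. Hence $\Phi$ is the summand of $\Phi_0$ cut out by $e$, and its underlying object is $[P]$ for the corresponding summand $P$ of $A$.
  The ring $\pi_0\End(\Phi)$ is Artinian and local, which gives (1). The maps above induce maps between $s^*\Phi$ and $t^*\Phi$ whose compositions lie in $1+s^*\n$ and $1+t^*\n$. These are invertible, which gives (2).
\end{proof}

\begin{proposition} \label{globalobject}
  Suppose that the characteristic is positive or that $N=0$. Then $\lim \mathscr{M}(R^\bullet)$ has a nonzero object.
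\end{proposition}
\begin{proof}
  Let $\Phi$ be as in Lemma \ref{localmodel}, and let $Q$ be a nonzero vector bundle on $\Z$. Consider the space of pairs consisting of $\Psi \in \mathscr{M}(R^n)$ and an isomorphism $\pi_0\Psi \cong Q(R^n)$.
  Let $\mathscr{F}_Q^n$ be the component containing $Q(R^n) \otimes v^*\Phi$, where $v : R \to R^n$ is a vertex. By Lemma \ref{localmodel} (2), this component does not depend on $v$.
  So $\mathscr{F}_Q$ is a connected object in the $\infty$-topos of $\Delta_{\mathrm{inj}}$-diagrams of spaces. Tensoring with another nonzero bundle $Q'$ gives a map $\mathscr{F}_Q \to \mathscr{F}_{Q' \otimes Q}$.
  It suffices to show that some $\mathscr{F}_Q$ has a global section.

  Write $E_i := \pi_i\End(\Phi)$. By Lemma \ref{basechange}, the homotopy groups of $\mathscr{F}^n_Q$ at the above base point are
  \[\pi_1 \cong 1 + \End(Q(R^n)) \otimes v^*\n \qquad \text{and} \qquad \pi_{i+1} \cong \End(Q(R^n)) \otimes v^*E_i \quad (1 \le i \le N)\]
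  and the others vanish. Filter these groups using the ideals $\n^a$ and the bimodules $\sum_{b+b'=a}\n^bE_i\n^{b'}$. The filtrations are finite, and $\pi_1$ acts trivially on the graded pieces.
  They can be defined at any base point in terms of the ideal of endomorphisms which vanish on $\pi_0$. So the graded pieces are $\overline{R^n}$-modules which are canonically independent of the base point.
  By Lemma \ref{basechange}, they form coherent sheaves on $\Z$ as $n$ varies.

  Let $W_1,\ldots,W_r$ be these sheaves for $Q = \OO_\Z$, listed by increasing homotopical degree and then by filtration degree. For general $Q$, we may use base points coming from $\mathscr{F}_{\OO_\Z}$.
  This identifies the graded pieces with $\End(Q) \otimes W_k$, and the map $\mathscr{F}_Q \to \mathscr{F}_{Q' \otimes Q}$ acts on them by $x \mapsto \id_{Q'} \otimes x$. The filtrations refine the Postnikov tower of $\mathscr{F}_Q$ to a tower
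  \[\mathscr{F}_Q = \mathscr{F}_{Q,r} \to \cdots \to \mathscr{F}_{Q,1} \to \mathscr{F}_{Q,0} = *\]
  which is compatible with these maps.

  Suppose $\mathscr{F}_{Q,k-1}$ has a global section. The fibre of $\mathscr{F}_{Q,k}$ over it is an $i$-gerbe banded by $\End(Q) \otimes W_k$, for some $i \ge 1$. It has a global section if and only if its class
  \[\theta \in H^{i+1}(\Z,\End(Q) \otimes W_k)\]
  vanishes, and this class is natural in maps of banded gerbes (\cite{HTT} Section 7.2.2). Since $i+1 \ge 2$, the class $\theta$ is removable. This is Proposition \ref{removable} in positive characteristic, and is trivial if $N=0$.
  If $Q'$ removes it, then $\mathscr{F}_{Q' \otimes Q,k}$ has a global section. We conclude by induction on $k$.
\end{proof}

\begin{proposition} \label{generation}
  If $\lim \mathscr{M}(R^\bullet)$ has a nonzero object $\Psi$, then $\QC_I(\X)$ is perfectly generated.
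\end{proposition}
\begin{proof}
  Let $V$ be a vector bundle on $\Z$. We first lift the underlying object of $V \otimes \Psi$ to $\Perf(\X) \cong \lim \Perf(R^\bullet)$.
  Over $R^n$, write this object as $[P]$. Its space of lifts to $\Perf(R^n)$ is $(N+1)$-connected, with $\pi_{i+1} \cong \pi_i\End(P)$ for $i>N$. The ideal $I$ kills $\id_P$, so these groups form sheaves on $\Z$, and almost all of them vanish.
  The obstructions to a global lift lie in their cohomology groups of degree $i+2 > cd(\Z)$. Hence there is a lift $P_V \in \Perf(\X)$, and it lies in $\QC_I(\X)$.

  A map $V \to V'$ gives a map $V \otimes \Psi \to V' \otimes \Psi$, and hence an element of $\pi_0\Gamma(\X,\tau_{[0,N]}(P_V^\vee \otimes P_{V'}))$. This lifts to a map $P_V \to P_{V'}$, because $\Gamma(\X,\tau_{>N}(P_V^\vee \otimes P_{V'}))$ is connective.

  Now let $M \in \QC_I(\X)$ be nonzero, and consider the sheaves $H_b := \pi_b(P_{\OO_\Z} \otimes M)$ on $\Z$. A nonzero complex supported at the closed point of $\Spec R$ has nonzero derived fibre there.
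  Applying this to both factors shows that some $H_b$ is nonzero.
  The functor $[P] \mapsto \pi_b(P \otimes_S M(S))$ on $\mathscr{M}(S)$ is additive and $S$-linear, so it commutes with tensoring by finite free $\overline{S}$-modules. It is also compatible with the transition maps.
  Hence $\pi_b(P_V \otimes M) \cong V \otimes H_b$, compatibly with the maps $P_V \to P_{V'}$. The descent spectral sequence therefore reads
  \[E_2^{a,b}(V) = H^a(\Z,V \otimes H_b) \Longrightarrow \pi_{b-a}\Gamma(\X,P_V \otimes M)\]
  It is concentrated in the columns $0 \le a \le N$, so it converges strongly.

  Taking $V$ to be dual to a nonzero coherent subsheaf of $H_b$, we find a nonzero $\sigma \in E_2^{0,b}(V)$. Suppose $\sigma$ survives to the $r$-th page. Then $d_r\sigma$ is represented by a class in $H^r(\Z,V \otimes H_{b+r-1})$.
  By Lemma \ref{efface}, this class vanishes after an inclusion $V \subseteq V'$. The image of $\sigma$ in $E_2^{0,b}(V')$ is still nonzero, since $H_b$ is flat on $\Z$, and it survives to the next page.
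  After finitely many steps we obtain a nonzero permanent cycle in the column $a=0$. So $\Gamma(\X,P_V \otimes M) \ne 0$ for some $V$.
\end{proof}

\begin{theorem} \label{mainthm}
  Let $\X$ be a geometric stack of finite cohomological dimension whose cover $R$ is Noetherian of finite Krull dimension. Suppose the stabilizer of $\X$ is pro-reductive at each singular point of $\Spec(R \otimes \QQ)$.
  Then $\QC_I(\X)$ is perfectly generated for every invariant ideal $I$. In particular, taking $I=0$, the stack $\X$ is perfect.
\end{theorem}
\begin{proof}
  By Proposition \ref{devissage}, we may assume that $(\X,V(I))$ is a local pair. If the characteristic is positive, apply Propositions \ref{globalobject} and \ref{generation}.
  By Lemma \ref{reductive}, these also apply when the characteristic is zero and the stabilizer is pro-reductive.

  In the remaining case $R$ is regular, so vector bundles on $\Z$ are perfect on $\X$. For a nonzero $M \in \QC_I(\X)$, we have $\Gamma(\X,u_*\overline{R} \otimes M) \cong \overline{R} \otimes_R u^*M \ne 0$.
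  As $u_*\overline{R}$ is a filtered union of vector bundles $V$ on $\Z$, some $\Gamma(\X,V \otimes M)$ is nonzero.
\end{proof}

\begin{corollary} \label{desc}
  For $\X$ as in Theorem \ref{mainthm}, every faithfully flat algebra in $\QC(\X)$ is descendable of index at most $cd(\X)+\dim R+1$. This applies to $u_*\OO_{\Spec R}$.
\end{corollary}
\begin{proof}
  For a perfect stack with such a cover, this is \cite{jiang} Theorem 3.9 and Proposition 3.6.
\end{proof}

The next corollary extends the classification of Hopkins, Neeman \cite{neeman} and Thomason \cite{thomason}.

\begin{corollary} \label{thomason}
  For $\X$ as in Theorem \ref{mainthm}, taking supports gives a bijection between thick tensor ideals of $\Perf(\X)$ and subsets of $\Spec R$ which are unions of sets $V(I)$ with $I$ invariant.
\end{corollary}
\begin{proof}
  The support of a perfect complex is cut out by a Fitting ideal of the sum of its homotopy sheaves, so it has the form $V(I)$. Conversely, $\OO/I$ is generated by perfect complexes supported in $V(I)$.
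  So each minimal prime of $I$ lies in the support of one of them, and a finite sum has support exactly $V(I)$.

  Since supports have finitely many generic points, it remains to show that $P$ lies in the thick tensor ideal generated by $P'$ whenever the support of $P$ is contained in that of $P'$. Let $\mathscr{L}$ be the localizing tensor ideal generated by $P'$.
  By \cite{neeman} Lemma 1.2, $u^*P$ lies in the thick subcategory generated by $u^*P'$. So $P \otimes u_*\OO \in \mathscr{L}$, and then $P \in \mathscr{L}$ by descendability.
  As $\X$ is perfect, $\mathscr{L}$ is generated under colimits by the compact objects $P' \otimes E$ with $E$ perfect. The compact object $P$ therefore lies in the thick subcategory they generate.
\end{proof}

\section{A Stack with a Noetherian Cover which is not Perfect} \label{sec:counter}
In this section $D := \QQ[\epsilon]/\epsilon^2$. For a perfect complex $P$ on the classifying stack of a flat group scheme over $D$, let $\overline{P}$ be the sum of the homotopy groups of $P \otimes_D \QQ$.
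It is a finite-dimensional representation of the special fibre. The obstruction we use is an instance of the curvature problem for deformations of derived categories, see \cite{lvdb}.

Give $\mathbb{A}^4_D \times \mathbb{G}_m$ the group law
\[(x,z)(x',z') = \big(x_1+x_1',\; x_2+x_2',\; x_3+x_3'+\epsilon x_1x_2',\; x_4+x_4',\; zz'(1+\epsilon x_3x_4')\big)\]
which is associative because $\epsilon^2=0$. Let $T' = \mathbb{G}_m$ act on $(x_1,x_2,x_3,x_4)$ with weights $(1,1,2,-2)$ and trivially on $z$, and let $H$ be the semidirect product.
Write $T''$ for the central torus with coordinate $z$. The special fibre of $H$ is $H_0 = (\mathbb{G}_a^4 \rtimes T') \times T''$.
Let $X_1,\ldots,X_4,Z \in \Lie H$ be the coordinate vectors. Up to order, the only nonzero brackets among them are
\[[X_1,X_2] = \epsilon X_3 \qquad \text{and} \qquad [X_3,X_4] = \epsilon Z\]

\begin{lemma} \label{tracelemma}
  Let $P \in \Perf(BH)$. If $T'$ acts trivially on $\overline{P}$, then so does $T''$.
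\end{lemma}
\begin{proof}
  Represent $P$ by a complex $C$ of injective $H$-modules which vanishes in large homological degrees. Since $D$ is self-injective, the terms of $C$ are free, and injective, over $D$.
  After passing to a summand, we may assume that $T''$ acts with a single weight $m \ne 0$, and we must show that $C$ is acyclic.

  The summands of $C$ of nonzero $T'$-weight are acyclic by hypothesis, hence contractible over $D$. So for $w \ne 0$, the complex of $D$-linear endomorphisms of $C$ of $T'$-weight $w$ is acyclic.
  We can therefore choose homogeneous endomorphisms $Y_1,Y_3$ of degree one, and then $A,B$ of degree two, with
  \[dY_1 = X_1 \qquad dY_3 = X_3 \qquad dA = [Y_1,X_2]-\epsilon Y_3 \qquad dB = [Y_1,X_4]\]
  because the right hand sides are cycles of weights $1$, $2$, $2$ and $-1$. Put $N_1 := [Y_3,X_4]$ and $N_2 := [B,X_2]-[A,X_4]$. Since $X_2$ and $X_4$ commute, we find
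  \[dN_1 = \epsilon m \cdot \id \qquad \text{and} \qquad dN_2 = \epsilon N_1\]

  As a complex of $D$-modules, $C$ is the sum of a contractible complex and a minimal complex $(M \otimes_\QQ D,\epsilon h)$, where $M$ is a finite-dimensional graded vector space.
  Let $n_1$ and $n_2$ be the components of $N_1$ and $N_2$ on this summand, reduced modulo $\epsilon$. The equations above become
  \[hn_1+n_1h = m \cdot \id_M \qquad \text{and} \qquad hn_2-n_2h = n_1\]
  Hence $h^2n_2-n_2h^2 = m \cdot \id_M$. Taking the ordinary trace gives $m \dim M = 0$, so $M=0$.
\end{proof}

We now chain together infinitely many copies of $H$, identifying the torus $T''$ of each copy with the torus $T'$ of the previous one. A free product keeps the cohomological dimension bounded.

For $n \ge 1$, let $\mathfrak{u}_n$ be a copy of $\Lie \mathbb{G}_a^4$ over $\QQ$, and let $\mathfrak{l}_m$ be the free product of the Lie algebras $\mathfrak{u}_1,\ldots,\mathfrak{u}_m$. We grade $\mathfrak{l}_m$ by bracket length.
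Let $U_m$ be the unipotent group with Lie algebra $\mathfrak{l}_m/\mathfrak{l}_m^{>m}$. For $n \ge 0$, let $T_n$ be a copy of $\mathbb{G}_m$. It acts on $\mathfrak{u}_n$ with weights $(1,1,2,-2)$ if $n \ge 1$, and trivially on $\mathfrak{u}_k$ for $k \neq n$. Set
\[U := \lim_m U_m \qquad T := \prod_{n \ge 0}T_n \qquad G_0 := U \rtimes T\]
where $U_{m+1} \to U_m$ kills $\mathfrak{u}_{m+1}$. Then $G_0$ is the limit of the algebraic groups $U_m \rtimes (T_0 \times \cdots \times T_m)$, whose Lie algebras we denote by $\mathfrak{g}_m$.
For $n \ge 1$, let $i_n : H_0 \to G_0$ be the homomorphism sending $\Lie \mathbb{G}_a^4$, $T'$ and $T''$ to $\mathfrak{u}_n$, $T_n$ and $T_{n-1}$ respectively.

\begin{lemma} \label{freeproduct}
  For a finite-dimensional representation $M$ of $G_0$ and $i \ge 2$, restriction gives an isomorphism
  \[H^i(G_0,M) \cong \bigoplus_{n \ge 1} H^i(\mathfrak{u}_n,M)^T\]
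  In particular, $cd(BG_0) \le 4$.
\end{lemma}
\begin{proof}
  We have $H^i(G_0,M) \cong H^i(U,M)^T$. In characteristic zero, a unipotent group has the same cohomology as its Lie algebra, so
  \[H^i(U,M) \cong \colim_m \colim_r H^i(\mathfrak{l}_m/\mathfrak{l}_m^{>r},M)\]
  The augmentation ideal of the enveloping algebra of a free product is the sum of the modules induced from the augmentation ideals of the factors. Hence $H^i(\mathfrak{l}_m,M) \cong \bigoplus_{n \le m}H^i(\mathfrak{u}_n,M)$ for $i \ge 2$,
  and $H_*(\mathfrak{l}_m,\QQ)$ is finite-dimensional. It remains to see that the inner colimit above is $H^i(\mathfrak{l}_m,M)$, in every degree. Since $\mathfrak{l}_m$ acts nilpotently on $M$, we may assume $M = \QQ$.
  Then the colimit is the graded dual of $H_i(\mathfrak{l}_m,\QQ)$, which equals the full dual by finite-dimensionality.
\end{proof}

\begin{theorem} \label{counter}
  There is a flat affine group scheme $G$ over $\QQ[\epsilon]/\epsilon^2$ such that $cd(BG) \le 4$ and $\QC(BG)$ is not compactly generated.
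\end{theorem}
\begin{proof}
  Let $\mathfrak{g} := \lim_m \mathfrak{g}_m$. By a cochain with values in $\mathfrak{g}$, we mean a compatible system of algebraic cochains with values in the $\mathfrak{g}_m$.
  A normalized $2$-cocycle $\gamma$ of $G_0$ with values in $\mathfrak{g}$ defines a group law
  \[g * g' = \exp(\epsilon \gamma(g,g'))\,gg'\]
  on the flat affine $D$-scheme $G_0 \times \Spec D$. In the same way, $H$ is obtained from $H_0$ by a cocycle $\gamma_H$ with values in $\Lie H_0$.
  If $i_n^*\gamma$ and $i_{n*}\gamma_H$ differ by a coboundary, then correcting $i_n$ by the corresponding $1$-cochain gives a homomorphism between the deformed groups.

  The image of $i_{n*}\gamma_H$ in $H^2(\mathfrak{u}_n,\mathfrak{g}_m)$ vanishes for $n>m+1$. It is $T$-invariant, since each $T_k$ either lies in $i_n(H_0)$ or centralizes it.
  By Lemma \ref{freeproduct}, there is a unique class in $H^2(G_0,\mathfrak{g}_m)$ with these restrictions, and these classes are compatible as $m$ varies.
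  The cochain complexes form a tower of surjections, so the classes come from a normalized cocycle $\gamma$ with values in $\mathfrak{g}$. Let $G$ be the resulting group scheme.

  The cocycles $i_n^*\gamma$ and $i_{n*}\gamma_H$ have the same class in each $H^2(H_0,\mathfrak{g}_m) \subseteq H^2(\mathfrak{u}_n,\mathfrak{g}_m)$. The spaces $H^1(H_0,\mathfrak{g}_m)$ are finite-dimensional, so their $\lim^1$ vanishes, and the two cocycles
  differ by a coboundary. Thus each $i_n$ lifts to a homomorphism $H \to G$. Every representation of $G$ is an extension of two representations of $G_0$, so $cd(BG) \le 4$.

  Let $P \in \Perf(BG)$. As $\overline{P}$ is a finite-dimensional representation of $G_0$, the torus $T_n$ acts trivially on it for large $n$. Applying Lemma \ref{tracelemma} along the lift of $i_n$, we see that if $T_n$ acts trivially, so does $T_{n-1}$.
  Hence all of $T$ acts trivially on $\overline{P}$. Now let $f : BT \to BG_0 \to BG$ be the natural map, and let $\chi$ be a nontrivial character of $T$. As $f$ is affine, $f_*\chi$ is nonzero. But
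  \[\Hom(P,f_*\chi) \cong \Hom(f^*P,\chi) \cong 0\]
  for every perfect $P$. So the compact objects do not generate $\QC(BG)$.
\end{proof}

\begin{remark}
  The stack $BG_0$ is perfect, since it is covered by a field. So in characteristic zero, perfectness is not preserved by square-zero thickenings of stacks with Noetherian covers.
  The group $G$ is not of finite type, so Theorem \ref{counter} does not answer the question of \cite{dg} about algebraic stacks.
\end{remark}

\begin{question}
  The group law on $H$ uses the nilpotence of $\epsilon$. Is there a geometric stack of finite cohomological dimension which is not perfect, but is covered by a reduced Noetherian ring of finite Krull dimension?
  In the other direction, Lemma \ref{tatelemma} uses strictly commutative dg algebras, and we do not know whether Theorem \ref{mainthm} has an analogue for covers by Noetherian $\mathbb{E}_\infty$-rings which are not discrete.
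\end{question}

\end{document}
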